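\documentclass[aps,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}

\title{The full solution space for a system of null-state partial differential equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the dimension of the solution space for a system of $n+3$ linear partial differential equations (PDEs) in $n$ variables from conformal field theory (CFT) and multiple Schramm-L\"owner evolution (SLE$_\kappa$). The system consists of three conformal Ward identities and $n$ null-state equations of Benoit--Saint-Aubin type, of arbitrary orders $s_1+1,\ldots,s_n+1$. We allow every nonzero complex $\kappa$ and assume no growth condition. If $\kappa\notin\{6,8,10,\ldots\}$, then the dimension is the number of planar link patterns with valences $s_1,\ldots,s_n$. At the remaining speeds, it is that number plus an explicit correction, which is zero or a Verlinde fusion number. Every solution obeys a power-law bound.

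In particular, the second-order system in $2N$ variables has a solution space of dimension $C_N$, the $N$th Catalan number, for every $\kappa\neq0$. Flores and Kleban proved this for $\kappa\in(0,8)$ under a growth assumption, and Chen, Huang, and Wu recently removed that assumption and added $\kappa=8$. Our result covers the resonant speeds $\kappa=12,16,20,\ldots$, where the proof passes through the equations of higher order. We also show that the second-order system in an odd number $n$ of variables has a nonzero solution if and only if $\kappa\in\{6,10,14,\ldots,2n+4\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We begin with critical percolation in a rectangle whose sides are alternately wired and free. Cardy \cite{cardy} predicted the probability that a cluster joins the two wired sides by identifying it with a four-point function of conformal field theory (CFT) \cite{bpz}. This function solves a system of partial differential equations (PDEs) with a two-dimensional solution space, so two boundary values determine it. The same strategy applies to other critical models and to polygons with more sides, provided that we know how many solutions the system has.

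In a polygon with $2N$ alternating sides, one interface starts at each vertex. The relevant system comprises $2N$ second-order null-state PDEs and three conformal Ward identities, and it also governs the partition functions of multiple Schramm-L\"owner evolution (SLE$_\kappa$) \cite{bbk,dub}. For $\kappa\in(0,8)$, Flores and Kleban \cite{fk1,fk2} proved that its solutions of power-law growth form a space of dimension at most
\be C_N=\frac{(2N)!}{N!(N+1)!},\ee
and they proved equality in \cite{fk3}. In the same range, they showed that with an odd number of variables, the only such nonzero solutions are the constants at $\kappa=6$ (corollary 16 of \cite{fk1}).

The strongest results that we know for this system are those of Chen, Huang, and Wu \cite{chw}, who build on \cite{hw}. Without a growth assumption, they obtain the dimension $C_N$ for $\kappa\in(0,8]$. They also classify the solutions of the null-state PDEs and the first two Ward identities at every real $\kappa\neq0$ for which certain scaling exponents are distinct (theorem 1.3 of \cite{chw} and the comments after it), and this gives the upper bound $C_N$ at those speeds. That classification excludes $\kappa=12,16,\ldots,4N+4$. At these speeds, the first two Ward identities may leave more than $C_N$ independent solutions. For example, they leave six if $\kappa=12$ and $N=3$ (corollary \ref{weightcor} below).

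A larger family of systems appears if $s_j$ interfaces start at the $j$th vertex. The null-state PDE centered there then has order $s_j+1$ \cite{bsa,dubfusion}. Linearly independent solutions indexed by link patterns are known for irrational $\kappa\in(0,8)$ \cite{kp,peltola}, for $\kappa=4$ \cite{lpr}, and for $\kappa=2$ \cite{klpr}. These constructions bound the dimension from below. For irrational $\kappa$, the bound agrees with the fusion rules of the generic Virasoro vertex algebra \cite{kk}, and related fusion rules at rational $\kappa$ appear in \cite{ms}. We know of no earlier determination of the dimension for arbitrary orders and speeds, and this article supplies one.

\subsection{Objectives and organization}\label{objorg}

Throughout, $\kappa\in\mathbb{C}\setminus\{0\}$, $n\geq1$, and $\bs=(s_1,\ldots,s_n)$ is a list of nonnegative integers, called \emph{valences}. We let
\be\label{notation} t:=\frac{\kappa}{4},\qquad S:=\sum_{j=1}^ns_j,\qquad\theta_s:=\frac{s(2s+4-\kappa)}{2\kappa}=\frac{s(s+2)}{4t}-\frac{s}{2},\qquad\Omega_0:=\{\bx\in\mathbb{R}^n\,|\,x_1<\ldots<x_n\}.\ee
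Here, $\theta_s$ is the $s$-leg boundary weight. For each $j$, we define
\be\label{Ldef}\LL_{-1}^{(j)}:=\partial_j,\qquad\LL_{-m}^{(j)}:=\sum_{k\neq j}\left(\frac{(m-1)\theta_{s_k}}{(x_k-x_j)^m}-\frac{\partial_k}{(x_k-x_j)^{m-1}}\right),\quad m\geq2,\ee
where derivatives stand to the right of their coefficients. The \emph{null-state PDE centered on $x_j$} is \cite{bsa}
\be\label{nullstate}\sum_{l=1}^{s_j+1}\ \sum_{\substack{m_1,\ldots,m_l\geq1\\ m_1+\dotsb+m_l=s_j+1}}\frac{(s_j!)^2(-1/t)^{s_j+1-l}}{\prod_{i=1}^{l-1}(m_1+\dotsb+m_i)(m_{i+1}+\dotsb+m_l)}\,\LL_{-m_1}^{(j)}\dotsm\LL_{-m_l}^{(j)}F=0,\ee
and the three conformal Ward identities are
\be\label{ward}\sum_j\partial_jF=0,\qquad\sum_j(x_j\partial_j+\theta_{s_j})F=0,\qquad\sum_j(x_j^2\partial_j+2\theta_{s_j}x_j)F=0.\ee
(Some authors use the second formula of (\ref{Ldef}) for $m=1$ too. The two conventions agree on solutions of the first Ward identity.) If all valences equal one, then (\ref{nullstate}) is equivalent to the PDE of \cite{fk1},
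\be\label{second}\Bigg[\frac{\kappa}{4}\partial_j^2+\sum_{k\neq j}\left(\frac{\partial_k}{x_k-x_j}-\frac{(6-\kappa)/2\kappa}{(x_k-x_j)^2}\right)\Bigg]F=0.\ee

\begin{defn}We let $\Sol(\bs)$ be the complex vector space of all smooth $F:\Omega_0\rightarrow\mathbb{C}$ that satisfy (\ref{ward}) and, for every $j$, (\ref{nullstate}). For $\lambda\in\mathbb{C}$, we let $\W_\lambda(\bs)$ be the space of all smooth $F$ that satisfy (\ref{nullstate}) for every $j$ and
\be\sum_j\partial_jF=0,\qquad\sum_j(x_j\partial_j+\theta_{s_j})F=\lambda F.\ee
\end{defn}

Thus $\Sol(\bs)\subset\W_0(\bs)$. The sum of the PDEs (\ref{second}) is elliptic, so their classical solutions are all smooth. If $\kappa$ is real, then each of these spaces is the complexification of its subspace of real-valued elements, so our dimension formulas hold for real solutions too.

Our answer involves two kinds of integers. We define polynomials in $X$ by $\chi_{-1}=0$, $\chi_0=1$, and $X\chi_a=\chi_{a-1}+\chi_{a+1}$. These are the characters of the irreducible finite-dimensional $\mathfrak{sl}_2$-modules.

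\begin{defn}\label{numbers}We define the \emph{multiplicities} $m_r(\bs)$ and, if no valence exceeds the integer $\ell\geq0$, the \emph{level-$\ell$ fusion numbers} $\nu_\ell(\bs;r)$ by
\be\prod_j\chi_{s_j}=\sum_{r\geq0}m_r(\bs)\chi_r,\qquad\prod_j\chi_{s_j}\equiv\sum_{r=0}^\ell\nu_\ell(\bs;r)\chi_r\pmod{\chi_{\ell+1}}.\ee
If some valence exceeds $\ell$, then we set $\nu_\ell(\bs;r):=0$. We call $\varepsilon(\bs):=\dim\Sol(\bs)-m_0(\bs)$ the \emph{excess}.
\end{defn}

The number $m_0(\bs)$ counts the planar link patterns in which $s_j$ arcs end at $x_j$ and no arc joins a point to itself \cite{peltola}. If all valences equal one, then $m_0(\bs)$ is $C_N$ for $n=2N$ and is zero for odd $n$. In that case, $\nu_\ell(\bs;r)$ counts the walks of $n$ steps $\pm1$ from $0$ to $r$ within $\{0,1,\ldots,\ell\}$.

Our goals are to prove the following statements.
\begin{enumerate}
\item\label{goal1} If $\kappa\notin\{6,8,10,\ldots\}$, then $\dim\Sol(\bs)=m_0(\bs)$ for all $\bs$. At the remaining speeds, the excess is zero or a fusion number, as given by (\ref{mainformula}). Every element of $\Sol(\bs)$ obeys a power-law bound (theorem \ref{main}).
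\item\label{goal2} The solution space of the second-order system (\ref{ward}, \ref{second}) with $n=2N$ has dimension $C_N$ for every $\kappa\neq0$. For odd $n$, its dimension is an explicit number of walks (corollary \ref{catalancor}).
\item\label{goal3} The dimension of $\W_\lambda(\bs)$ has a similar formula for all $\kappa$, $\lambda$, and $\bs$ (corollary \ref{weightcor}).
\end{enumerate}
In section \ref{reduction}, we replace the null-state PDEs with a first-order system. In section \ref{wardsect}, we express the excess through the ranks of two matrices. In section \ref{boundary}, we derive a recursion and boundary values for the excess, and in section \ref{dimension}, we solve that recursion.

\subsection{A survey of the approach}\label{survey}

The upper bound of \cite{fk1} rests on its lemma 14, which says that a solution vanishes if every interval $(x_i,x_{i+1})$ carries only the two-leg exponent $2/\kappa$. This is false at $\kappa=4N+4$, where $\prod_{i<j}(x_j-x_i)^{2/\kappa}$ satisfies all three Ward identities. We therefore do not count solutions by their limits.

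Instead, we identify the solutions of (\ref{nullstate}) with those of a Knizhnik-Zamolodchikov (KZ) system \cite{kz} that has an added nilpotent term. The passage from this system to (\ref{nullstate}) is due to Furlan, Ganchev, Paunov, and Petkova \cite{fgpp,gp}. In particular, Ganchev and Petkova \cite{gp} found the gauge transformation that carries it to the matrix form of (\ref{nullstate}) given in \cite{bdiz}. We give a short version of their calculation and show that it produces every solution. The first two Ward identities then become a triangular recursion, which also appears in \cite{fgpp,gp}. For unit valences, Chen, Huang, and Wu \cite{chw} use a KZ-type system and this triangular structure to count solutions, and our lemmas \ref{bijection} and \ref{firsttwo} extend that part of their work to all valences.

The main new steps concern the speeds $\kappa\in\{6,8,10,\ldots\}$, at which the recursion is resonant. We show that the third Ward identity is equivalent to the vanishing of a single vector, and that the matrices involved commute with the KZ connection. Because of this, their ranks do not drop when two points merge, unless their valences are special. We may therefore merge points until a special valence forms. Sending that point to infinity then removes the resonance. Thus, the PDEs of higher order enter our proof even for the second-order system.

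The matrices that we use correspond to singular vectors of affine $\mathfrak{sl}_2$ \cite{mff}, and one of them describes WZW conformal blocks in the work of Feigin, Schechtman, and Varchenko \cite{fsv}. Teleman's theorem \cite{teleman} suggested the second case of (\ref{mainformula}). Our proofs do not rely on these results. They use only the finite-dimensional representation theory of $\mathfrak{sl}_2$, the flatness of the KZ connection, and standard facts about linear differential equations.

\section{Reduction to a first-order system}\label{reduction}

We let $e,f,h$ span $\mathfrak{sl}_2$, with $[h,e]=2e$, $[h,f]=-2f$, and $[e,f]=h$. The irreducible module $V_s$ has a basis $v,fv,\ldots,f^sv$ with
\be\label{irrep} hf^bv=(s-2b)f^bv,\qquad ef^bv=b(s+1-b)f^{b-1}v.\ee
We let $U(\bs):=V_{s_1}\otimes\dotsm\otimes V_{s_n}$, and for $y\in U(\bs)$, we let $\langle y\rangle$ be the coefficient of $v\otimes\dotsm\otimes v$ in $y$. With $X^{(j)}$ denoting the action of $X\in\mathfrak{sl}_2$ on the $j$th factor, we define
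\be X_m:=\sum_jx_j^mX^{(j)},\quad T_{jk}:=e^{(j)}f^{(k)}+f^{(j)}e^{(k)}+\tfrac12h^{(j)}h^{(k)},\quad H_j:=\sum_{k\neq j}\frac{T_{jk}}{x_j-x_k},\quad\nabla_j:=\partial_j-\frac{H_j}{t}.\ee
Thus, $e_0,f_0,h_0$ give the diagonal action of $\mathfrak{sl}_2$, which commutes with every $T_{jk}$, and
\be\label{current}[e_a,e_b]=0,\qquad[h_a,e_b]=2e_{a+b},\qquad[e_a,f_b]=h_{a+b}.\ee

The first-order system that we study is
\be\label{KZ}\nabla_j\Psi=e^{(j)}\Psi,\quad j\in\{1,\ldots,n\},\qquad\Psi:\Omega_0\rightarrow U(\bs).\ee
The KZ operators $\nabla_j$ commute with each other \cite{kz}. Because $[T_{jk},e^{(j)}+e^{(k)}]=0$, the operators $\nabla_j-e^{(j)}$ do too. As $\Omega_0$ is convex, (\ref{KZ}) therefore has exactly one solution with any given value at any given point. If $\Psi_r$ is the component of $\Psi$ on which $h_0$ acts by $r\in\mathbb{Z}$, then (\ref{KZ}) reads
\be\label{KZr}\nabla_j\Psi_r=e^{(j)}\Psi_{r-2}.\ee

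\begin{lem}[after \cite{gp}]\label{gauge}If $\Psi$ satisfies (\ref{KZ}), then $F=\langle\Psi\rangle$ satisfies (\ref{nullstate}) for every $j$.\end{lem}

\begin{proof}We fix $j$, and we let the indices $k$ and $l$ run over $\{1,\ldots,n\}\setminus\{j\}$. We let $\pi:U(\bs)\rightarrow V_{s_j}$ take the coefficient of $v$ in every factor but the $j$th, so $\pi f^{(k)}=0$ and $\pi h^{(k)}=s_k\pi$. We also let
\be\psi:=\pi\Psi,\qquad\omega_k:=\pi e^{(k)}\Psi,\qquad z_k:=x_k-x_j,\qquad\beta_k:=\sum_{l\neq k}\frac{s_ks_l}{2t(z_k-z_l)},\qquad u:=\frac ft.\ee
The operator $u$ is nilpotent on $V_{s_j}$, so every function of $u$ below is a terminating Taylor series. A prime denotes the derivative in $u$. Applying $\pi$ to (\ref{KZ}) gives
\be\partial_j\psi=e\psi-\sum_k\frac{1}{z_k}\Big(u\omega_k+\frac{s_k}{2t}h\psi\Big),\qquad(\partial_k-\beta_k)\psi=\omega_k+\frac{1}{z_k}\Big(u\omega_k+\frac{s_k}{2t}h\psi\Big).\ee
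We multiply the second equation on the left by $u/(z_k+u)$, sum over $k$, and add the first equation. Every $\omega_k$ cancels, leaving
\be\label{closed}\bigg[\partial_j+\sum_k\frac{u}{z_k+u}(\partial_k-\beta_k)\bigg]\psi=\Big(e-\frac{\alpha}{t}h\Big)\psi,\qquad\alpha:=\sum_k\frac{s_k}{2(z_k+u)}.\ee

Next, we write $\psi=g\phi$ with $g:=\prod_k(1+u/z_k)^{s_k/2}$, so $g'=\alpha g$. From $[e,g]=(g'h-ug'')/t$ and $[h,g]=-2ug'$, we find
\be\label{right}g^{-1}\Big(e-\frac{\alpha}{t}h\Big)g=e+\frac ut(\alpha^2-\alpha')=e+\frac ut\sum_k\frac{s_k(s_k+2)}{4(z_k+u)^2}+\frac ut\sum_{k<l}\frac{s_ks_l}{2(z_k+u)(z_l+u)}.\ee
On the left side of (\ref{closed}), we use the identities
\be\label{left}g^{-1}\bigg(\partial_jg+\sum_k\frac{u\,\partial_kg}{z_k+u}\bigg)=\sum_k\frac{s_ku}{2(z_k+u)^2},\qquad-\sum_k\frac{u\beta_k}{z_k+u}=\frac ut\sum_{k<l}\frac{s_ks_l}{2(z_k+u)(z_l+u)}.\ee
The double sums in (\ref{right}) and (\ref{left}) cancel, and the single sums combine into the weights (\ref{notation}). Hence,
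\be\label{matrixform}e\phi=\bigg[\partial_j+\sum_k\bigg(\frac{u}{z_k+u}\partial_k-\frac{\theta_{s_k}u}{(z_k+u)^2}\bigg)\bigg]\phi=\sum_{m\geq1}(-u)^{m-1}\LL_{-m}^{(j)}\phi.\ee

Finally, we write $\phi=\sum_b\phi_bf^bv$. Because $g=1+O(u)$, we have $\phi_0=F$. The coefficient of $f^{b-1}v$ in (\ref{matrixform}) is
\be b(s_j+1-b)\phi_b=\sum_{m=1}^b(-1/t)^{m-1}\LL_{-m}^{(j)}\phi_{b-m},\qquad1\leq b\leq s_j+1,\ee
whose left side is zero if $b=s_j+1$. We use the first $s_j$ of these equations to eliminate $\phi_1,\ldots,\phi_{s_j}$ from the last. The result is (\ref{nullstate}) divided by $(s_j!)^2$.
\end{proof}

A dimension count now shows that every solution of the null-state PDEs arises in this way.

\begin{lem}\label{bijection}The map $\Psi\mapsto\langle\Psi\rangle$ is a linear bijection from the solutions of (\ref{KZ}) onto the smooth solutions of the $n$ null-state PDEs (\ref{nullstate}).\end{lem}

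\begin{proof}If $\Psi_r$ vanishes identically for some $r\leq S$, then by (\ref{KZr}), every $e^{(j)}$ annihilates $\Psi_{r-2}$. The common kernel of the $e^{(j)}$ is spanned by $v\otimes\dotsm\otimes v$, which has weight $S$, so $\Psi_{r-2}=0$. Thus, $\langle\Psi\rangle=0$ implies $\Psi=0$, and the image of the map has dimension $\prod_j(s_j+1)$.

The operator in (\ref{nullstate}) is $\partial_j^{s_j+1}$ plus terms of total order at most $s_j$. By induction on the total order, every derivative of a solution $F$ is therefore a linear combination, with smooth coefficients independent of $F$, of the derivatives $\partial_1^{a_1}\dotsm\partial_n^{a_n}F$ with $a_j\leq s_j$ for all $j$. These $\prod_j(s_j+1)$ functions thus satisfy a homogeneous linear ordinary differential system along every segment in $\Omega_0$, and their values at one point determine $F$. Hence, the solutions form a space of dimension at most $\prod_j(s_j+1)$, and the map is onto.
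\end{proof}

\section{The Ward identities as algebraic conditions}\label{wardsect}

In this section, we translate each Ward identity into a condition on the value of $\Psi$ at one point. We let
\be Y_r=Y_r(\bs):=\{y\in U(\bs)\,|\,e_0y=0,\ h_0y=ry\}.\ee
This space is zero unless $0\leq r\leq S$ and $S-r$ is even, and $\dim Y_r=m_r(\bs)$ for $r\geq0$. Each $T_{jk}$ preserves $Y_r$, while $e^{(j)}$ and $e_m$ send $Y_r$ into $Y_{r+2}$. We often use the identity
\be\label{diff}\theta_r-\theta_b=(r-b)(r+b+2-2t)/4t.\ee

\begin{lem}\label{firsttwo}Suppose that $\Psi$ satisfies (\ref{KZ}). Then $\langle\Psi\rangle\in\W_\lambda(\bs)$ if and only if
\be\label{recursion}\Psi_r\in Y_r\quad\text{and}\quad(\theta_r-\lambda)\Psi_r+e_1\Psi_{r-2}=0\quad\text{for all $r$.}\ee
If (\ref{recursion}) holds at one point of $\Omega_0$, then it holds at all points.
\end{lem}

\begin{proof}We let $F=\langle\Psi\rangle$. The system (\ref{KZ}) is translation invariant, so $\sum_j\partial_j\Psi=e_0\Psi$ is a solution too, and lemma \ref{bijection} pairs it with $\sum_j\partial_jF$. Hence, the first Ward identity holds if and only if $e_0\Psi=0$, which we now assume.

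For $b>0$, the function $b^{-h_0/2}\Psi(b\bx)$ also solves (\ref{KZ}). Differentiating at $b=1$ and adding a multiple of $\Psi$, we obtain the solution
\be\label{dilate}\bigg[\sum_jx_j\partial_j-\frac{h_0}{2}+\sum_j\frac{s_j(s_j+2)}{4t}-\lambda\bigg]\Psi,\ee
which lemma \ref{bijection} pairs with $\sum_j(x_j\partial_j+\theta_{s_j})F-\lambda F$. By (\ref{KZ}), $\sum_jx_j\partial_j\Psi=(e_1+t^{-1}\sum_{j<k}T_{jk})\Psi$. The value of the Casimir element shows that $\sum_{j<k}T_{jk}$ acts on $Y_r$ by $[r(r+2)-\sum_js_j(s_j+2)]/4$. Hence, the weight-$r$ component of (\ref{dilate}) is $(\theta_r-\lambda)\Psi_r+e_1\Psi_{r-2}$. This proves the first claim. The second follows because $e_0\Psi$ and (\ref{dilate}) solve (\ref{KZ}), so each vanishes everywhere or nowhere.
\end{proof}

To treat the third Ward identity, we define an operator $Q$ on each $Y_r$ by either of the formulas
\begin{align}\label{Q1}Q|_{Y_r}&:=r(r+2)e_2-2re_1h_1-4e_1^2f_0\\
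\label{Q2}&\phantom{:}=(r+4)[(r+2)e_2-2h_1e_1]-4f_0e_1^2,\end{align}
which agree by (\ref{current}). Both $Q$ and $e_1$ are polynomial in $\bx$, so they are defined on all of $\mathbb{C}^n$.

\begin{defn}A linear map $A:Y_r\rightarrow Y_{r'}$ depending polynomially on $\bx$ is \emph{horizontal} if $\nabla_jA=A\nabla_j$ for every $j$, at all $\bx\in\mathbb{C}^n$ with distinct coordinates.\end{defn}

\begin{lem}\label{Qlem}The operator $Q$ sends $Y_r$ into $Y_{r+2}$, vanishes on $Y_0$, and satisfies $Qe_1=e_1Q$ on every $Y_r$. Moreover, the following maps are horizontal:
\be\label{maps}Q|_{Y_{p-2}}\quad\text{if $2t=p\in\{3,4,5,\ldots\}$},\qquad e_1^{q-1-a}|_{Y_a}\quad\text{if $t=q\in\{2,3,4,\ldots\}$ and $0\leq a\leq q-2$.}\ee
\end{lem}

\begin{proof}Throughout, $y\in Y_r$, so $e_0h_1y=-2e_1y$ and $e_0f_0y=ry$. Then (\ref{Q1}) gives $e_0Qy=4re_1^2y-4re_1^2y=0$, so $Qy\in Y_{r+2}$. If $r=0$, then $f_0y=0$, so $Qy=0$. Also,
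\be Qe_1y=e_1\big[(r+2)(r+4)e_2-2(r+2)(e_1h_1+2e_2)-4e_1(e_1f_0-h_1)\big]y=e_1Qy.\ee

Next, the restrictions of $e_1$ and $Q$ to $Y_r$ are invariant under translations of $\bx$, because
\be\label{transl}\sum_j(\partial_je_1)y=e_0y=0,\qquad\sum_j(\partial_jQ)y=[2r(r+2)-2r(r-2)-8r]e_1y=0.\ee
It therefore suffices to check that the derivation $\delta A:=t\,\partial_jA-[H_j,A]$ annihilates the maps (\ref{maps}) at points with $x_j=0$. We write $\hat X:=X^{(j)}$. At such points, $\hat X$ commutes with $e_1$, and
\be\delta X_m=t\,\partial_jX_m+\sum_{k\neq j}x_k^{m-1}[T_{jk},X^{(k)}],\qquad m\geq1.\ee
We also have $\delta f_0=0$. Evaluating the commutators gives
\be\delta e_2=\hat he_1-\hat eh_1,\qquad\delta e_1=\hat e(t-2-h_0)+\hat he_0,\qquad\delta h_1=(t-2)\hat h+2\hat ef_0-2\hat fe_0.\ee
By the Leibniz rule,
\begin{align}\delta(e_1h_1)y&=[(t-4)\hat he_1+(t-2-r)\hat eh_1+2\hat ee_1f_0]y,\\
\delta(e_1^2f_0)y&=[2r\hat he_1+2(t-1-r)\hat ee_1f_0]y.\end{align}
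Inserting these into (\ref{Q1}), and applying the Leibniz rule to $e_1^m$ too, we find
\be(\delta Q)y=(r+2-2t)[r\hat he_1+r\hat eh_1+4\hat ee_1f_0]y,\qquad\delta(e_1^m)y=m(t-1-r-m)\hat ee_1^{m-1}y.\ee
The first expression vanishes if $r=2t-2$, and the second vanishes if $m=t-1-r$.
\end{proof}

With these properties of $Q$, we reduce the third Ward identity to the vanishing of one vector.

\begin{lem}\label{third}Suppose that $\Psi$ satisfies (\ref{KZ}) and $F=\langle\Psi\rangle\in\W_0(\bs)$, let $\bx^0\in\Omega_0$, and let $p:=\kappa/2$. If $p\notin\{3,4,5,\ldots\}$, then $F\in\Sol(\bs)$. Otherwise, $F\in\Sol(\bs)$ if and only if $Q\Psi_{p-2}$ vanishes at $\bx^0$.
\end{lem}

\begin{proof}If $S=0$, then $F$ is constant and the lemma is trivial, so we assume that $S\geq1$. We let $KF$ denote the left side of the third Ward identity, and we let $\sigma:=\sum_js_jx_j$, so $\langle h_1y\rangle=\sigma\langle y\rangle$ and $\langle f_0y\rangle=0$ for all $y$. From (\ref{KZ}),
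\be\partial_jF=\langle e^{(j)}\Psi_{S-2}\rangle+\sum_{k\neq j}\frac{s_js_k}{2t(x_j-x_k)}F\quad\Longrightarrow\quad KF=\langle e_2\Psi_{S-2}\rangle+\Big(\frac{S+2}{2t}-1\Big)\sigma F.\ee
The factor in parentheses equals $2\theta_S/S$, and $\theta_SF=-\langle e_1\Psi_{S-2}\rangle$ by (\ref{recursion}). Comparing with (\ref{Q2}), we find
\be\label{KF}KF=\frac{\langle w_{S-2}\rangle}{S(S+2)},\qquad w_r:=Q\Psi_r.\ee
By (\ref{recursion}) and lemma \ref{Qlem}, we have $w_r=0$ for $r\leq0$ and $\theta_rw_r=-e_1w_{r-2}$ for all $r$. For $r\geq1$, the weight $\theta_r$ vanishes only if $r=p-2$. Hence, if $p\notin\{3,4,5,\ldots\}$, then every $w_r$ vanishes and $KF=0$.

Now we suppose that $p\in\{3,4,5,\ldots\}$, and we let $w:=w_{p-2}$, a function with values in $Y_p$. For $i\geq0$, the function $w_{p-2+2i}$ is a nonzero constant times $e_1^iw$, and all other $w_r$ vanish.

We claim that $\nabla_jw=0$. By lemma \ref{Qlem} and (\ref{KZr}), we have $\nabla_jw=Qe^{(j)}y$ with $y:=\Psi_{p-4}$. Equation (\ref{recursion}) with $r=p-2$ gives $e_1y=0$. Because $Qy=w_{p-4}=0$, (\ref{Q2}) then gives $e_2y=0$. Thus, $e_1$ and $e_2$ also annihilate $e^{(j)}y$, and by (\ref{Q2}), so does $Q$. This proves the claim. In particular, if $w(\bx^0)=0$, then $w$ vanishes identically, and $KF=0$ by (\ref{KF}).

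Finally, we suppose that $w(\bx^0)\neq0$. Then $Y_p\neq\{0\}$, so $(S-p)/2$ is a nonnegative integer. Because $\theta_r-1=(r-p)(r+2)/2p$, the recursion (\ref{recursion}) with $\lambda=1$ has a solution at $\bx^0$ whose weight-$p$ component is $w(\bx^0)$. We let $\Psi'$ be the solution of (\ref{KZ}) with this initial value. By lemma \ref{firsttwo}, it satisfies the same recursion everywhere. Hence, $\Psi'_r=0$ for $r<p$, so $\nabla_j\Psi'_p=0$, and therefore $\Psi'_p=w$ on $\Omega_0$. It follows that both $\langle\Psi'\rangle$ and $KF$ are nonzero constant multiples of $\langle e_1^{(S-p)/2}w\rangle$. By lemma \ref{bijection}, $\langle\Psi'\rangle$ is not identically zero, so neither is $KF$.
\end{proof}

We may now count the initial values at $\bx^0$ that lemmas \ref{firsttwo} and \ref{third} allow.

\begin{lem}\label{excesslem}The excess is nonnegative, and with the maps evaluated at any point of $\Omega_0$, it equals
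\be\label{excess}\varepsilon(\bs)=\begin{cases}0,&\kappa\notin\{6,8,10,\ldots\},\\ \dim\ker Q|_{Y_{p-2}},&\kappa=2p,\ p\in\{3,5,7,\ldots\},\\ \dim\ker Q|_{Y_{2q-2}}-\operatorname{rank}e_1^{q-1}|_{Y_0},&\kappa=4q,\ q\in\{2,3,4,\ldots\}.\end{cases}\ee
\end{lem}

\begin{proof}We solve (\ref{recursion}) with $\lambda=0$ at the chosen point, in order of increasing $r$. If $\theta_r\neq0$, then the $r$th equation determines $\Psi_r\in Y_r$. In the first case of (\ref{excess}), the only free datum is therefore $\Psi_0\in Y_0$. In the other two cases, $\Psi_{p-2}\in Y_{p-2}$ with $p=\kappa/2$ is a second datum, and lemma \ref{third} restricts it to the kernel of $Q$. The equation with $r=p-2$ then imposes the constraint $e_1\Psi_{p-4}=0$. If $p$ is odd, then this is automatic because $\Psi_{p-4}=0$. If $p=2q$, then it says that $e_1^{q-1}\Psi_0=0$. This proves (\ref{excess}). The last line is nonnegative because $Qe_1^{q-1}=e_1^{q-1}Q$ vanishes on $Y_0$.
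\end{proof}

For $\kappa\notin\{6,8,10,\ldots\}$ and even $S$, this proof also describes the elements of $\Sol(\bs)$. They are exactly the functions $\langle e_1^{S/2}\Phi\rangle$, where $\Phi:\Omega_0\rightarrow Y_0$ solves the ordinary KZ system $\nabla_j\Phi=0$.

\section{Boundary behavior of the system}\label{boundary}

It remains to compute the ranks in (\ref{excess}). Throughout this section, $\kappa=2p$ for an integer $p\geq3$, and we write $p=2q$ if $p$ is even. We first let two points merge. The rank of a matrix may drop in such a limit, but the next lemma shows that this does not happen if the two exponents at the collision differ by a non-integer. We let $\bt$ denote a possibly empty list of valences.

\begin{lem}\label{merge}Let $\varphi(\bs)$ be the excess, or the rank or nullity of one of the maps (\ref{maps}) at a point with distinct coordinates. Then $\varphi(\bs)$ does not depend on that point, and it is unchanged if we permute the valences or insert a zero valence. Moreover,
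\be\label{fusion}\varphi(s,1,\bt)=\varphi(s-1,\bt)+\varphi(s+1,\bt)\qquad\text{if $s\geq1$ and $(s+1)/t\notin\mathbb{Z}$.}\ee
\end{lem}

\begin{proof}The dimension of $Y_r$ has all of these properties. By (\ref{excess}), it thus suffices to treat the rank of a map $A:Y_r\rightarrow Y_{r'}$ from (\ref{maps}). Because $A$ is horizontal, it intertwines the parallel transports of $\nabla$ on $Y_r$ and $Y_{r'}$. Its rank is therefore constant on the connected set of points in $\mathbb{C}^n$ with distinct coordinates. Permuting the coordinates together with the tensor factors shows that this rank is symmetric in the valences. Inserting a zero valence changes neither $U(\bs)$ nor any $X_m$.

To prove (\ref{fusion}), we fix distinct $x_1,x_3,\ldots,x_n$, and we let $x_2=x_1+\zeta$ with $\zeta\in\mathbb{C}$ small. Then $\nabla_2=\partial_\zeta-R/\zeta-B(\zeta)$, where $B$ is holomorphic at zero and $R:=T_{12}/t$. On the two summands of $V_s\otimes V_1=V_{s+1}\oplus V_{s-1}$, the operator $R$ acts by $s/2t$ and $-(s+2)/2t$. These numbers differ by $(s+1)/t\notin\mathbb{Z}$.

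We recall that if no two eigenvalues of $R$ differ by a nonzero integer, then such a system has a fundamental solution $G(\zeta)\zeta^R$ with $G$ holomorphic and $G(0)=1$ (chapter 4, theorem 4.1 of \cite{cl}). We let $G_r\zeta^R$ and $G_{r'}\zeta^R$ be these solutions on $Y_r$ and $Y_{r'}$. Because $A$ sends solutions to solutions, there is a constant map $A_*$ such that
\be G_{r'}(\zeta)^{-1}A(\zeta)G_r(\zeta)=\zeta^RA_*\zeta^{-R}.\ee
The left side is holomorphic at zero. Relative to the eigenspaces of $R$, the diagonal blocks of the right side are constant, and the other blocks are constants times $\zeta^{\pm(s+1)/t}$. These powers are not single-valued, so the latter blocks vanish. Both sides are therefore constant, and $A(\zeta)$ has the same rank as $A(0)$.

At $\zeta=0$, the first two terms of $X_m$ sum to $x_1^m(X^{(1)}+X^{(2)})$. Hence, every $X_m$ respects the decomposition $U(s,1,\bt)=U(s-1,\bt)\oplus U(s+1,\bt)$, and $A(0)$ is the direct sum of the corresponding maps for these two lists at the point $(x_1,x_3,\ldots,x_n)$. This proves (\ref{fusion}).
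\end{proof}

Lemma \ref{merge} gives no recursion at the valences with $(s+1)/t\in\mathbb{Z}$. To find the excess there, we send a point to infinity.

\begin{lem}\label{infinity}Suppose that $n\geq2$, and let $\bs':=(s_1,\ldots,s_{n-1})$ and $b:=s_n$. Then $\dim\Sol(\bs)\leq\dim\W_{\theta_b}(\bs')$.\end{lem}

\begin{proof}We let $F\in\Sol(\bs)$ and $y_j:=1/(x_n-x_j)$ for $j<n$. By the first Ward identity,
\be F(\bx)=G(y_1,\ldots,y_{n-1})\prod_{j<n}y_j^{2\theta_{s_j}}\ee
for a unique smooth function $G$ on $\{0<y_1<\ldots<y_{n-1}\}$. At $x_n=0$, the third and second Ward identities become
\be\sum_{j<n}\partial_{y_j}G=0,\qquad\sum_{j<n}(y_j\partial_{y_j}+\theta_{s_j})G=\theta_bG.\ee
We use the first of these to extend $G$ by translation to $\{y_1<\ldots<y_{n-1}\}$, where both still hold. The map $F\mapsto G$ is linear and injective, so it remains to show that $G$ satisfies the null-state PDEs for $\bs'$.

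For $x_n=1/\eta>0$, we have $y_j=\eta+\eta^2x_j/(1-\eta x_j)$. The translation invariance and homogeneity of $G$ then give
\be\label{Ftilde}\eta^{-2\theta_b}F(\bx)=G\Big(\frac{x_1}{1-\eta x_1},\ldots,\frac{x_{n-1}}{1-\eta x_{n-1}}\Big)\prod_{j<n}(1-\eta x_j)^{-2\theta_{s_j}}.\ee
The right side is smooth across $\eta=0$, where it equals $G(x_1,\ldots,x_{n-1})$. For $j<n$ and $m\geq2$, the term with $k=n$ in the conjugated operator $\eta^{-2\theta_b}\LL_{-m}^{(j)}\eta^{2\theta_b}$ is
\be\eta^m\big[(m-1)\theta_b(1-\eta x_j)^{-m}+(1-\eta x_j)^{1-m}(\eta\partial_\eta+2\theta_b)\big].\ee
This term sends smooth functions to smooth functions that vanish at $\eta=0$. Restriction to $\eta=0$ therefore intertwines the conjugated operators with the operators (\ref{Ldef}) for $\bs'$. Applying this fact to (\ref{Ftilde}), we see that $G$ satisfies (\ref{nullstate}) for $\bs'$ and every $j<n$.
\end{proof}

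The recursion (\ref{recursion}) for $\W_{\theta_b}(\bs')$ may itself be resonant. The next lemma removes this resonance if a second large valence is present.

\begin{lem}\label{injective}Suppose that $0\leq a\leq q-2$ and that $s_j\geq q-1$ for some $j$. Then $e_1^{q-1-a}$ is injective on $Y_a$ at every point with distinct coordinates.\end{lem}

\begin{proof}By (\ref{transl}), we may take $x_j=0$. We write $U(\bs)=V_{s_j}\otimes U'$, and we let $e'$ denote the diagonal action of $e$ on $U'$. Then $e_1$ acts only on $U'$. It is conjugate to $e'$ by the map $\prod_{k\neq j}x_k^{h^{(k)}/2}$ (with any choice of square roots), which preserves weights.

We write $y\in Y_a$ as $\sum_if^iv\otimes y_i$. By (\ref{irrep}), the condition $e_0y=0$ gives $(i+1)(s_j-i)y_{i+1}=-e'y_i$ for $0\leq i<s_j$, so $y_0$ determines $y$. The vector $y_0$ has weight $-c$, where $c:=s_j-a\geq q-1-a$. In every finite-dimensional $\mathfrak{sl}_2$-module, $e^c$ is injective on the space of weight $-c$. Hence, $e_1^{q-1-a}y=0$ implies that $y_0=0$, and so $y=0$.
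\end{proof}

Together, these two lemmas supply the boundary values for (\ref{fusion}).

\begin{lem}\label{walls}The excess $\varepsilon(\bs)$ vanishes in each of the following cases.
\begin{enumerate}
\item\label{wall1}Some valence is at least $p-1$.
\item\label{wall2}We have $p=2q$, and some valence equals $q-1$.
\item\label{wall3}We have $p=2q$, and two valences are at least $q$.
\end{enumerate}
\end{lem}

\begin{proof}By lemma \ref{merge}, we may assume that $n\geq2$ and that $b=s_n$ is a valence named in the hypothesis. We consider (\ref{recursion}) for the list $\bs'$ with $\lambda=\theta_b$. By (\ref{diff}), $\theta_r=\theta_b$ only if $r=b$ or $r=a:=p-2-b$. Thus, the components $\Psi_a$ and $\Psi_b$ at one point determine $\Psi$.

In case \ref{wall1}, we have $a<0$, so $\Psi_a=0$. In case \ref{wall2}, we have $a=b$. In case \ref{wall3}, we may assume that case \ref{wall1} fails, so $0\leq a\leq q-2$. The equation with $r=b$ then says that $e_1^{q-1-a}\Psi_a=0$. Because $\bs'$ contains a valence of at least $q$, lemma \ref{injective} gives $\Psi_a=0$.

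In every case, $\Psi_b\in Y_b(\bs')$ alone determines $\Psi$. Lemma \ref{infinity} therefore gives $\dim\Sol(\bs)\leq m_b(\bs')$. Finally, $m_b(\bs')=m_0(\bs)$ because $V_r\otimes V_b$ contains $V_0$ once if $r=b$ and not at all otherwise. Hence $\varepsilon(\bs)\leq0$, and lemma \ref{excesslem} gives equality.
\end{proof}

\section{The dimension of $\Sol(\bs)$}\label{dimension}

The recursion (\ref{fusion}) with zero boundary values is the multiplication rule for the polynomials $\chi_a$ modulo $\chi_{\ell+1}$. We record its solution in a form that singles out one valence.

\begin{lem}\label{count}Suppose that $\ell\geq0$ and that $\varphi(a;\bt)$ is defined for all $a\in\{0,\ldots,\ell\}$ and all unordered lists $\bt$ with entries in $\{0,\ldots,\ell\}$. Set $\varphi(-1;\bt)=\varphi(\ell+1;\bt)=0$, and suppose that $\varphi(a;0,\bt)=\varphi(a;\bt)$ and
\begin{align}\label{rule1}\varphi(a;1,\bt)&=\varphi(a-1;\bt)+\varphi(a+1;\bt)&&\text{if $\ell\geq1$,}\\
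\label{rule2}\varphi(a;s,1,\bt)&=\varphi(a;s-1,\bt)+\varphi(a;s+1,\bt)&&\text{if $1\leq s<\ell$.}\end{align}
Then $\varphi(a;\bt)=\sum_{r=0}^\ell\nu_\ell((a,\bt);r)\,\varphi(r;\emptyset)$.
\end{lem}

\begin{proof}By definition \ref{numbers}, the sum obeys the same three rules, and it agrees with $\varphi$ if $\bt$ is empty. The rules determine $\varphi$ from these values. Indeed, solving (\ref{rule2}) for its last term lowers $\sum_i\max\{\tau_i-1,0\}$, so we may reduce to lists of zeros and ones. We then delete the zeros and remove the ones with (\ref{rule1}).
\end{proof}

We now prove the main result.

\begin{theorem}\label{main}Suppose that $\kappa\in\mathbb{C}\setminus\{0\}$, and let $\bs$ be any list of $n\geq1$ valences. Then $\dim\Sol(\bs)=m_0(\bs)+\varepsilon(\bs)$, with
\be\label{mainformula}\varepsilon(\bs)=\begin{cases}\nu_{p-2}(\bs;p-2),&\text{if $\kappa=2p$ with $p\in\{3,5,7,\ldots\}$},\\ \nu_{q-2}(\bs^*;0),&\text{if $\kappa=4q$ with $q\in\{2,3,4,\ldots\}$, and $q\leq s_i\leq2q-2$ for exactly one $i$},\\ 0,&\text{otherwise.}\end{cases}\ee
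Here, $\bs^*$ is the list $\bs$ with $s_i$ replaced by $2q-2-s_i$. Moreover, for each $F\in\Sol(\bs)$, there are constants $C,\mu>0$ such that
\be\label{powerlaw}|F(\bx)|\leq C\prod_{i<j}\max\{x_j-x_i,(x_j-x_i)^{-1}\}^\mu\quad\text{for all $\bx\in\Omega_0$.}\ee
\end{theorem}

\begin{proof}By lemma \ref{excesslem}, we need to prove (\ref{mainformula}) only for $\kappa=2p$ with $p\geq3$ an integer. For a single point of valence $r$, the system says that $F$ is constant and $\theta_rF=0$. Because $m_0(r)=\delta_{r,0}$, this gives
\be\label{onepoint}\varepsilon(r)=\delta_{r,p-2}.\ee

First, we suppose that $p$ is odd, and we let $\ell=p-2$. If a valence exceeds $\ell$, then both sides of (\ref{mainformula}) vanish by lemma \ref{walls}. Otherwise, we let $\varphi(a;\bt):=\varepsilon(a,\bt)$. For $1\leq s\leq\ell$, the number $(s+1)/t=2(s+1)/p$ is not an integer, so (\ref{fusion}) applies. Also, $\varepsilon(\ell+1,\bt)=0$ by lemma \ref{walls}, and (\ref{rule1}) with $a=0$ is the deletion of a zero valence. Thus, lemma \ref{count} applies, and with (\ref{onepoint}), it gives $\varepsilon(\bs)=\nu_\ell(\bs;\ell)$.

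Next, we suppose that $p=2q$, and we let $\ell=q-2$. In the three cases of lemma \ref{walls}, both sides of (\ref{mainformula}) vanish. Two possibilities remain.
\begin{itemize}
\item All valences are at most $\ell$. We again let $\varphi(a;\bt):=\varepsilon(a,\bt)$. Now $(s+1)/q\notin\mathbb{Z}$ for $1\leq s\leq\ell$, and $\varepsilon(q-1,\bt)=0$, so lemma \ref{count} applies. By (\ref{onepoint}), $\varphi(r;\emptyset)=0$ for all $r\leq\ell$. Hence, $\varepsilon(\bs)=0$.
\item One valence lies in $\{q,\ldots,2q-2\}$, and the others are at most $\ell$. We let $\varphi(a;\bt):=\varepsilon(2q-2-a,\bt)$. Now $(s+1)/q\notin\mathbb{Z}$ for $q\leq s\leq2q-2$ too, and $\varepsilon(2q-1,\bt)=\varepsilon(q-1,\bt)=0$, so lemma \ref{count} applies. By (\ref{onepoint}), $\varphi(r;\emptyset)=\delta_{r,0}$. Hence, $\varepsilon(\bs)=\nu_\ell(\bs^*;0)$.
\end{itemize}
This proves (\ref{mainformula}).

To prove (\ref{powerlaw}), we may assume that $n\geq2$, and we write $F=\langle\Psi\rangle$. We first take $x_1=0$ and $x_n=1$, so each gap $d_i:=x_{i+1}-x_i$ is at most one, and we let $\Lambda:=\max_i|\log d_i|$. We join $(0,1,\ldots,n-1)$ to $\bx$ by the path with first coordinate zero and gaps $d_i^{\,\xi}$, $0\leq\xi\leq1$. Along this path, $|{\rm d}x_j/{\rm d}\xi|\leq n\Lambda$ and $|{\rm d}\log(x_k-x_j)/{\rm d}\xi|\leq\Lambda$ for $j<k$. We write (\ref{KZ}) as
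\be{\rm d}\Psi=\bigg[\sum_je^{(j)}{\rm d}x_j+\frac1t\sum_{j<k}T_{jk}\,{\rm d}\log(x_k-x_j)\bigg]\Psi.\ee
Gr\"onwall's inequality then gives $|F(\bx)|\leq C\exp(c\Lambda)$, with $C$ and $c$ independent of $\bx$. For general $\bx$, the first two Ward identities turn this into
\be|F(\bx)|\leq C(x_n-x_1)^{-\operatorname{Re}\sum_j\theta_{s_j}}\bigg(\frac{x_n-x_1}{\min_id_i}\bigg)^c,\ee
which implies (\ref{powerlaw}).
\end{proof}

The bound (\ref{powerlaw}) is the one assumed in \cite{fk1}. For real $\kappa$ and $2N$ unit valences, the space $\Sol_N$ of that article is therefore the space of all real-valued elements of $\Sol(\bs)$.

\begin{cor}\label{catalancor}Suppose that $\kappa\neq0$. If $n=2N$, then the classical solutions of (\ref{ward}, \ref{second}) form a space of dimension $C_N$. If $n$ is odd and $\kappa=2p$ with $p\in\{3,5,7,\ldots\}$, then the dimension is the number of walks of $n$ steps $\pm1$ from $0$ to $p-2$ within $\{0,\ldots,p-2\}$. If $n$ is odd and $\kappa$ has any other value, then the only solution is zero.
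\end{cor}

\begin{proof}With all valences equal to one, the second case of (\ref{mainformula}) does not occur. In the first case, the excess is the stated number of walks. It vanishes for even $n$ because $p-2$ is odd.
\end{proof}

For odd $n$, such a walk exists if and only if $p\leq n+2$. At $\kappa=6$, there is exactly one, in agreement with corollary 16 of \cite{fk1}. At $\kappa=10$, the dimensions for $n=3,5,7,9$ are $1,3,8,21$. For higher valences, theorem \ref{main} shows that the link-pattern solutions of \cite{peltola,lpr,klpr} mentioned in section \ref{intro} span $\Sol(\bs)$, because the excess vanishes at their speeds.

To finish, we determine the solutions that satisfy only translation invariance and a scaling law. For unit valences, this gives the dimensions at the speeds that theorem 1.3 of \cite{chw} excludes.

\begin{cor}\label{weightcor}If $\kappa=4q$ and $\lambda=\theta_a$ for integers $q$ and $a$ with $0\leq a\leq q-2$, then
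\be\dim\W_\lambda(\bs)=m_{2q-2-a}(\bs)+\nu_{q-2}(\bs;a).\ee
In every other case, $\dim\W_\lambda(\bs)$ is the sum of $m_r(\bs)$ over the integers $r\geq0$ with $\theta_r=\lambda$.
\end{cor}

\begin{proof}The recursion (\ref{recursion}) couples only weights of equal parity, and it leaves $\Psi_r\in Y_r$ undetermined exactly if $\theta_r=\lambda$. A constraint arises only if two nonnegative integers $a<b$ of equal parity have this property. By (\ref{diff}), this means that $t=q$ is an integer, $a\leq q-2$, and $b=2q-2-a$. The constraint is then $e_1^{q-1-a}\Psi_a=0$.

The nullity of $e_1^{q-1-a}|_{Y_a}$ vanishes if some valence exceeds $q-2$, by lemma \ref{injective}. It obeys lemma \ref{merge}, and it equals $\delta_{r,a}$ for a single point of valence $r\leq q-2$. By lemma \ref{count}, it equals $\nu_{q-2}(\bs;a)$. (This kernel is the space of WZW conformal blocks in the description of \cite{fsv}, so its dimension was already known.)
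\end{proof}

\section{Summary}

We have determined the dimension of the space of smooth solutions of the null-state PDEs (\ref{nullstate}) and the conformal Ward identities (\ref{ward}), for all valences and all $\kappa\neq0$. In section \ref{reduction}, we identify the null-state PDEs with a KZ-type system. In section \ref{wardsect}, we reduce the Ward identities to linear algebra, which settles every $\kappa\notin\{6,8,10,\ldots\}$. In section \ref{boundary}, we treat the remaining speeds by merging two points and by sending one point to infinity. The result is theorem \ref{main}. For the second-order system, it gives $\dim\Sol_N=C_N$ with no restriction on $\kappa\neq0$ and no growth assumption.

Our results concern the null-state PDEs from one row of the Kac table. We do not treat general Kac labels, nor do we decide which solutions are positive and so serve as multiple-SLE$_\kappa$ partition functions.

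\appendix

\section{A conformal field theory reading of the excess}

This appendix is interpretive, and no proof depends on it. In CFT, the $s_j$-leg operators fuse into $r$-leg operators with multiplicities $m_r(\bs)$. A M\"obius-covariant correlation function needs a fusion product of weight zero. The weight $\theta_r$ vanishes for $r=0$, and for $r\geq1$, it vanishes exactly if $\kappa=2r+4$. This accounts for the exceptional speeds $6,8,10,\ldots$.

If $\kappa=2p$ with $p$ odd, then the central charge is that of the $(2,p)$ minimal model. In that model, the reflection symmetry of the Kac table identifies the $(p-2)$-leg operator with the identity, and the first case of (\ref{mainformula}) counts the fusion channels that end on this second copy of the identity. For example, $\kappa=10$ corresponds to the Lee-Yang model, and the solution $\prod_{i<j}(x_j-x_i)^{1/5}$ with $n=3$ is its three-point function.

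If $\kappa=4q$, then $\theta_s=\theta_{2q-2-s}$, so an operator with $q\leq s\leq2q-2$ legs has the same weight as one with fewer legs. The second case of (\ref{mainformula}) counts the level-$(q-2)$ fusion channels of the list $\bs^*$ that results from this replacement.

\end{document}
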